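\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Euler products at the centre via the Paley--Wiener theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

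\begin{abstract}
Let $L(s,\pi)$ be the $L$-function of a cuspidal automorphic representation of $\GL_n(\mathbb A_{\mathbb Q})$, and suppose that it is entire. Sheth proved that the Riemann Hypothesis for $L(s,\pi)$ and the Ramanujan--Petersson conjecture imply Kurokawa's conjectured asymptotic for the partial Euler product at $s=\frac12$, outside a set of finite logarithmic measure. We give a short proof of this theorem which uses no explicit formula and no sum over the zeros of $L(s,\pi)$. The same argument gives Sheth's theorem on Chebyshev's bias.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Sheth \cite{Sheth} on partial Euler products at the central point. The subject began with the conjecture of Birch and Swinnerton-Dyer \cite{BSD}, whose first form predicts that the Euler product of an elliptic curve of rank $r$, evaluated at the centre and truncated at $x$, is asymptotic to a constant times $(\log x)^{-r}$. Goldfeld \cite{Goldfeld} found that this constant must contain a factor $\sqrt2$, and Conrad \cite{Conrad} traced that factor, for general $L$-functions, to the squares of the primes.

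Let $\pi$ be an irreducible cuspidal automorphic representation of $\GL_n(\mathbb A_{\mathbb Q})$, normalised to be unitary. Its $L$-function and its second moment $L$-function are
\[
L(s,\pi)=\prod_p\prod_{j=1}^n(1-\alpha_{j,p}p^{-s})^{-1},
\qquad
L_2(s,\pi)=\prod_p\prod_{j=1}^n(1-\alpha_{j,p}^2p^{-s})^{-1}.
\]
We suppose throughout that $L(s,\pi)$ is entire. We write $\gamma$ for Euler's constant and put
\[
m=\ord_{s=1/2}L(s,\pi),\qquad \nu=\nu(\pi)=-\ord_{s=1}L_2(s,\pi).
\]
The expected behaviour at the centre is the following, known as the Deep Riemann Hypothesis.

\begin{conjecture}[Kaneko--Koyama--Kurokawa \cite{KKK}]\label{DRH}
As $x\to\infty$,
\begin{equation}\label{asymptotic}
(\log x)^m\prod_{p\le x}\prod_{j=1}^n\bigl(1-\alpha_{j,p}p^{-\frac12}\bigr)^{-1}
\sim\frac{\sqrt2^{\,\nu}}{e^{m\gamma}\,m!}\,L^{(m)}\Bigl(\frac12,\pi\Bigr).
\end{equation}
\end{conjecture}

Sheth showed that the usual Riemann Hypothesis suffices, provided that $x$ avoids a set which is small in the following sense.

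\begin{definition}
A measurable set $S\subseteq\R_{\ge2}$ has \emph{finite logarithmic measure} if $\int_S dx/x<\infty$.
\end{definition}

\begin{lettertheorem}[{Sheth \cite[Theorem A]{Sheth}}]\label{A}
Assume the Ramanujan--Petersson conjecture for $\pi$ and the Riemann Hypothesis for $L(s,\pi)$. Then \eqref{asymptotic} holds as $x\to\infty$ outside a set of finite logarithmic measure.
\end{lettertheorem}

The proof in \cite{Sheth} follows the case of elliptic curves \cite{ShethE}. An explicit formula is integrated to give an asymptotic for the partial Euler product to the right of the critical line, and this is then evaluated at $s=\frac12+\frac1x$. The sum over zeros is controlled by a second explicit formula and by Qu's extension \cite{Qu} of Gallagher's estimate \cite{Gallagher} for the error in the prime number theorem, from which the exceptional set is inherited. The factor $\sqrt2^{\,\nu}$ comes from a Mertens theorem for $L_2(s,\pi)$, taken from \cite{Conrad}. For Dirichlet characters, Hayani \cite{Hayani} independently proved convergence to a non-zero limit outside such a set, using the classical explicit formula and moments of sums over zeros. His argument also gives a rate of convergence, which is not part of Theorem \ref{A} and which we do not pursue.

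We use none of these ingredients. We show instead that the logarithm of the ratio of the two sides of \eqref{asymptotic} lies in $L^2(dx/x)$, and the exceptional set then comes from Markov's inequality. By the Paley--Wiener theorem, the main task is to check that $\log L(\frac12+s,\pi)/(s+1)$ belongs to the Hardy space of the right half-plane. The Riemann Hypothesis is needed only to make this function holomorphic. Its norm is controlled by the bound $\arg L\ll\log(|t|+2)$, which follows from Jensen's formula. For the squares of primes we need only Chebyshev's upper bound and the definition of $\nu$.

The individual devices are classical. The bound for the argument is proved by Backlund's method \cite{Backlund} (see \cite[\S9.4]{Titchmarsh}). The passage from the argument to the whole logarithm is the $L^2$ case of the conjugate function theorem, expressed through a harmonic majorant (see \cite{Duren}). The way we separate the squares of primes and read off the constant from a Laplace transform goes back to Goldfeld and Conrad, who assumed that the limit exists. Hardy spaces were applied to $\log|\zeta|$ by Balazard, Saias and Yor \cite{BSY}. The closest precedent that we know for our approach is the $\ell^2$ criterion of Arias de Reyna \cite{Arias}, which in effect restates the Riemann Hypothesis as a Hardy space condition on $\log((s-1)\zeta(s))$.

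\subsection{Applications to Chebyshev's bias}
Aoki and Koyama \cite{AK} proposed to measure the bias of a sequence indexed by the primes by summing it with the weight $p^{-1/2}$. The results of \cite{Sheth} on the prime race modulo $4$, on Ramanujan's function $\tau(p)$ and on Frobenius traces of elliptic curves are special cases of the next theorem, which our argument also proves.

\begin{lettertheorem}[{Sheth \cite[Theorem B]{Sheth}}]\label{B}
Under the hypotheses of Theorem \ref{A}, there is a constant $c_\pi$ such that
\[
\sum_{p\le x}\frac{\alpha_{1,p}+\cdots+\alpha_{n,p}}{\sqrt p}
=-\Bigl(m+\frac\nu2\Bigr)\log\log x+c_\pi+o(1)
\]
as $x\to\infty$ outside a set of finite logarithmic measure.
\end{lettertheorem}

\section{Preliminary background}

We write $s=\sigma+it$ and $a(p^k)=\alpha_{1,p}^k+\cdots+\alpha_{n,p}^k$. On the half-plane $\sigma>0$, the functions $\log s$ and $\sqrt{s+1}$ have their principal values. Implied constants may depend on $\pi$.

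\subsection{Automorphic $L$-functions}
We need three standard facts, all of them unconditional.
\begin{itemize}
\item[(F1)] In any vertical strip of finite width, $|L(s,\pi)|\le(|t|+2)^A$ for some constant $A$; see \cite{GJ} and \cite[Chapter 5]{IK}.
\item[(F2)] No local factor of $L(s,\pi)$, finite or archimedean, has a pole with $\sigma\ge\frac12$; see \cite{RS,MS}. Thus $|\alpha_{j,p}|<\sqrt p$ for every prime $p$, and the trivial zeros lie in $\sigma<\frac12$.
\item[(F3)] The function $L_2(s,\pi)$ continues meromorphically to a neighbourhood of $s=1$; see \cite[Example 1]{Devin}. This is what makes $\nu$ well defined.
\end{itemize}
By (F2), the Riemann Hypothesis gives $L(s,\pi)\ne0$ for $\sigma>\frac12$. The Ramanujan--Petersson conjecture states that $|\alpha_{j,p}|=1$ at every unramified prime. Together with (F2) at the finitely many remaining primes, it gives
\begin{equation}\label{ramanujan}
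a(p)\ll1,\qquad a(p^2)\ll1,\qquad
\sum_p\sum_{k\ge3}\frac{|a(p^k)|\log p}{p^{k/2}}<\infty .
\end{equation}

\subsection{The Hardy space}
The space $H^2$ consists of the holomorphic functions $F$ on $\sigma>0$ for which $\sup_{\sigma>0}\int_\R|F(\sigma+it)|^2\,dt$ is finite.

\begin{theorem}[{Paley--Wiener; see \cite[\S\S19.1--19.2]{Rudin}}]\label{PW}
A function $F$ on $\sigma>0$ belongs to $H^2$ if and only if $F(s)=\int_0^\infty f(u)e^{-su}\,du$ for some $f\in L^2(0,\infty)$.
\end{theorem}

Let $\cH$ be the vector space of functions $D$ on $\sigma>0$ such that $D(s)/(s+1)\in H^2$. It contains every bounded holomorphic function. If it contains $D(s)$ then it contains $D(2s)$, because $|2s+1|\le2|s+1|$.

\section{Proof of Theorem \ref{A}}

We start with a general statement about Dirichlet series.

\begin{proposition}\label{tauberian}
Let $D(s)=\sum_p b_p\,p^{-s}$ converge absolutely for large $\sigma$. Suppose that $D$ extends to a function in $\cH$, and that there are constants $\kappa$ and $c$ with
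\[
D(s)=\kappa\log s+c+O(|s|)\qquad(s\to0,\ \sigma>0).
\]
Then the function
\[
E(x)=\sum_{p\le x}b_p+\kappa(\log\log x+\gamma)-c
\]
satisfies $\int_1^\infty|E(x)|^2\,dx/x<\infty$, and $E(x)\to0$ as $x\to\infty$ outside a set of finite logarithmic measure.
\end{proposition}

\begin{proof}
Since $\Gamma'(1)=-\gamma$, we have $\int_0^\infty(\log u+\gamma)e^{-su}\,du=-(\log s)/s$. Termwise integration therefore gives, for large $\sigma$,
\begin{equation}\label{laplace}
\int_0^\infty E(e^u)e^{-su}\,du=\frac{D(s)-\kappa\log s-c}{s}.
\end{equation}
The right-hand side is holomorphic for $\sigma>0$. It is bounded on some half-disc $|s|\le\delta$, and on the rest of the half-plane it is $O(|D(s)|/|s+1|+|s+1|^{-3/4})$. Hence it belongs to $H^2$. By Theorem \ref{PW} and the uniqueness of Laplace transforms, $E(e^u)$ belongs to $L^2(0,\infty)$. This is the first assertion.

Now choose $2\le x_1<x_2<\cdots$ with $\int_{x_k}^\infty|E(x)|^2\,dx/x\le8^{-k}$. The set $\{x\ge x_k:|E(x)|>2^{-k}\}$ has logarithmic measure at most $2^{-k}$, so the union $S$ of these sets has logarithmic measure at most $1$. If $x\notin S$ and $x\ge x_k$, then $|E(x)|\le2^{-k}$.
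\end{proof}

From now on we assume the hypotheses of Theorem \ref{A}. Define
\begin{equation}\label{GQ}
G(s)=\sum_p\sum_{k\ge1}\frac{a(p^k)}{k\,p^{k/2}}\,p^{-ks}\quad(\sigma>\tfrac12),
\qquad
Q(s)=\sum_p\frac{a(p^2)}{p}\,p^{-s}\quad(\sigma>0).
\end{equation}
By \eqref{ramanujan}, both series converge absolutely in these ranges, and $G$ is bounded for $\sigma\ge1$. We have $e^{G(s)}=L(\frac12+s,\pi)$, so by the Riemann Hypothesis $G$ extends holomorphically to $\sigma>0$. We shall verify the two conditions of Proposition \ref{tauberian} for $G$ and $Q$, and then combine them.

\begin{lemma}\label{argument}
Uniformly for $\sigma>0$, we have $\Im G(\sigma+it)\ll\log(|t|+2)$.
\end{lemma}

\begin{proof}
We may suppose that $\sigma\le1$. Fix $t$ and consider the entire functions
\[
f(z)=\frac{L(\frac12+z+it,\pi)}{L(\frac32+it,\pi)},
\qquad
h(z)=\frac{f(z)+\overline{f(\bar z)}}{2}.
\]
The denominator $L(\frac32+it,\pi)=e^{G(1+it)}$ is bounded away from $0$. So (F1) gives $|h(z)|\le(|t|+2)^A$ for $|z-1|\le2$, with $A$ independent of $t$. As $h(1)=1$, Jensen's formula shows that the number $N$ of zeros of $h$ in $|z-1|\le1$ satisfies $2^N\le(|t|+2)^A$.

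For $0<y\le1$ put $\theta(y)=\Im\bigl(G(y+it)-G(1+it)\bigr)$, so that $h(y)=|f(y)|\cos\theta(y)$. The function $\theta$ is continuous and $\theta(1)=0$. Hence the zeros of the cosine between $0$ and $\theta(\sigma)$ give rise to distinct zeros of $h$ in $[\sigma,1]$. It follows that $\theta(\sigma)\ll N+1\ll\log(|t|+2)$, and the lemma follows because $G(1+it)$ is bounded.
\end{proof}

\begin{lemma}\label{hardy}
The functions $G$ and $Q$ belong to $\cH$.
\end{lemma}

\begin{proof}
We have $\Re\sqrt{s+1}\ge\sqrt{|s+1|/2}$ for $\sigma>0$. So by Lemma \ref{argument} there is a constant $K$ such that
\[
|G(s)|^2=\Re\bigl(G(s)^2\bigr)+2\bigl(\Im G(s)\bigr)^2
\le\Re\bigl(G(s)^2+K\sqrt{s+1}\,\bigr)=:U(s).
\]
Thus $U$ is a non-negative harmonic function on the right half-plane. Fix $\sigma>0$. The function $z\mapsto U\bigl(\sigma+\frac{1+z}{1-z}\bigr)$ has mean value $U(\sigma+1)$ on each circle $|z|=r<1$. By Fatou's lemma, its mean value on $|z|=1$ is at most $U(\sigma+1)$. On that circle $\frac{1+z}{1-z}=it$ with $t$ real, and arc length is $2\,dt/(1+t^2)$. Therefore
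\[
\int_\R\frac{|G(\sigma+it)|^2}{|\sigma+it+1|^2}\,dt
\le\int_\R\frac{U(\sigma+it)}{1+t^2}\,dt\ll U(\sigma+1).
\]
The right-hand side is bounded for $0<\sigma\le1$, and $G$ itself is bounded for $\sigma\ge1$. Hence $G\in\cH$.

For $Q$, termwise integration gives
\[
\frac{Q(s)}{s+1}=\int_0^\infty\Bigl(e^{-u}\sum_{p\le e^u}a(p^2)\Bigr)e^{-su}\,du\qquad(\sigma>0).
\]
By \eqref{ramanujan} and Chebyshev's bound $\sum_{p\le x}1\ll x/\log x$, the function in brackets is $O(1/(1+u))$. It is therefore square integrable, and $Q\in\cH$ by Theorem \ref{PW}.
\end{proof}

\begin{lemma}\label{local}
There are constants $c_1$ and $c_2$, with $e^{c_1}=L^{(m)}(\frac12,\pi)/m!$, such that
\[
G(s)=m\log s+c_1+O(|s|),\qquad Q(s)=-\nu\log s+c_2+O(|s|)\qquad(s\to0,\ \sigma>0).
\]
\end{lemma}

\begin{proof}
For $\sigma>0$ we have
\[
e^{G(s)-m\log s}=\frac{L(\frac12+s,\pi)}{s^m},
\qquad
e^{Q(s)+\nu\log s}=s^\nu L_2(1+s,\pi)\exp\Bigl(-\sum_p\sum_{k\ge2}\frac{a(p^{2k})}{k\,p^{k(1+s)}}\Bigr).
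\]
The double series converges uniformly near $s=0$, by the Ramanujan--Petersson conjecture and (F2). By the definitions of $m$ and $\nu$, both right-hand sides are thus holomorphic and non-zero on a disc about $0$, and so have holomorphic logarithms there. On the right half of the disc, the exponents on the left differ from these logarithms by constants. This gives both expansions, and letting $s\to0$ gives the value of $e^{c_1}$.
\end{proof}

We now obtain Theorem \ref{A}, in a slightly more precise form.

\begin{theorem}[Theorem \ref{A}]\label{main}
Assume the Ramanujan--Petersson conjecture for $\pi$ and the Riemann Hypothesis for $L(s,\pi)$. Then
\begin{equation}\label{exact}
(\log x)^m\prod_{p\le x}\prod_{j=1}^n\bigl(1-\alpha_{j,p}p^{-\frac12}\bigr)^{-1}
=\frac{\sqrt2^{\,\nu}}{e^{m\gamma}\,m!}\,L^{(m)}\Bigl(\frac12,\pi\Bigr)\,e^{E(x)},
\end{equation}
where $\int_1^\infty|E(x)|^2\,dx/x<\infty$, and $E(x)\to0$ as $x\to\infty$ outside a set of finite logarithmic measure.
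\end{theorem}

\begin{proof}
Let $b_p=\sum_{k\ge1}a(p^k)/(kp^{k/2})$. By (F2) this series converges, and $e^{b_p}$ is the factor at $p$ in \eqref{exact}. By \eqref{ramanujan}, the series $D(s)=\sum_pb_p\,p^{-s}$ converges absolutely for $\sigma>\frac12$. Comparing it with \eqref{GQ} term by term, we find that
\begin{equation}\label{decomposition}
D(s)=G(s)+\frac{Q(s)-Q(2s)}{2}+\sum_p\sum_{k\ge3}\frac{a(p^k)}{k\,p^{k/2}}\bigl(p^{-s}-p^{-ks}\bigr).
\end{equation}
For $\sigma>0$ we have $|p^{-s}-p^{-ks}|\le\min(2,\,k|s|\log p)$. By \eqref{ramanujan}, the last term of \eqref{decomposition} is therefore holomorphic, bounded and $O(|s|)$ on this half-plane. So $D$ extends to a function in $\cH$ by Lemma \ref{hardy}. By Lemma \ref{local} we have $Q(s)-Q(2s)=\nu\log2+O(|s|)$, and hence
\[
D(s)=m\log s+c_1+\nu\log\sqrt2+O(|s|)\qquad(s\to0,\ \sigma>0).
\]
Proposition \ref{tauberian} now shows that
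\[
E(x)=\sum_{p\le x}b_p+m\log\log x+m\gamma-c_1-\nu\log\sqrt2
\]
has the stated properties. Exponentiating gives \eqref{exact}.
\end{proof}

\begin{remark}
Given the Ramanujan--Petersson conjecture, the square integrability is equivalent to the Riemann Hypothesis. Indeed, suppose that $\sum_{p\le x}b_p+m\log\log x$ differs from a constant by a function in $L^2(dx/x)$. Then \eqref{laplace} continues $D$ holomorphically to $\sigma>0$, and \eqref{decomposition} does the same for $G$. Hence $L(\frac12+s,\pi)=e^{G(s)}$ has no zeros there.
\end{remark}

\section{Applications to Chebyshev's bias}

The sum in Theorem \ref{B} is handled by a second application of Proposition \ref{tauberian}.

\begin{proof}[Proof of Theorem \ref{B}]
For $\sigma>\frac12$, the definitions \eqref{GQ} give
\[
\sum_p\frac{a(p)}{\sqrt p}\,p^{-s}=G(s)-\frac{Q(2s)}{2}-T(s),
\qquad
T(s)=\sum_p\sum_{k\ge3}\frac{a(p^k)}{k\,p^{k/2}}\,p^{-ks}.
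\]
By \eqref{ramanujan}, the function $T$ is holomorphic and bounded for $\sigma>0$, and $T(s)=T(0)+O(|s|)$ there. Lemmas \ref{hardy} and \ref{local} show that Proposition \ref{tauberian} applies to the series on the left, with
\[
\kappa=m+\frac\nu2,\qquad c=c_1+\frac{\nu\log2-c_2}{2}-T(0).
\]
The theorem follows with $c_\pi=c-\kappa\gamma$.
\end{proof}

\end{document}
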